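# Anderson localization and Mott insulator phase in the time domain with infinite lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condensed matter phases in the time domain are derived from effective Hamiltonians that discard the non-resonant part of a periodic drive. The discarded terms can heat the system and destroy the phases. Here we prove that the phases can last forever. We consider any finite number of bosons with contact interactions bouncing between two mirrors. If the driving period is a rational multiple of the revival time, the exact quasi-energy spectrum is countable for every continuous drive and every interaction strength, and no state escapes to high energies. At large integer frequencies, and outside countable sets of parameter values, each level of the effective many-body Hamiltonian is continued by isolated exact levels. Their Floquet states stay close to the effective ones at all times. Anderson localization and the Mott insulator in the time domain thereby become properties of exact solutions of the Schrödinger equation.

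---

Disorder can stop the spreading of a quantum particle for all times [1]. Sacha showed that wave-packets moving on a resonant orbit form a lattice in time, in which fluctuations of the drive cause Anderson localization (AL) [2]. The idea was extended to drives without an underlying lattice [3], to the three-dimensional Anderson transition [4], and recently to the quantum boomerang effect in a shaken box [5].

Repulsion can stop particles too, by turning a superfluid into a Mott insulator (MI) [6]. Its temporal version was also proposed in Ref. [2]. Many-body localization in time [7] and programmable time lattices in a box [8] followed; see Ref. [9] for a review.

These results rest on a secular approximation or on a restriction to a few modes. The approximation has been tested numerically for one particle [3], and bouncing condensates have been simulated with many modes over finite times [10]. However, quasi-energies are defined modulo the driving frequency. A resonant state is therefore nearly degenerate with infinitely many highly excited states, and arbitrarily weak coupling to them may eventually destroy it. For one particle, pure point spectrum can be obtained by excluding resonant frequencies [11], or by compactness arguments at commensurate ones [12]. Neither argument applies directly to contact interactions, which couple arbitrarily distant momenta and are not a compact perturbation. Localization of kicked interacting bosons has been studied by approximate and numerical methods and for two particles [13].

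Here we prove that commensurate driving prevents unlimited heating for any finite number of interacting bosons, and that the secular description of their eigenstates holds uniformly in time. To our knowledge both statements are new. We use the box geometry of Refs. [5, 8]. The proof carries the cluster method of the Hunziker–van Winter–Zhislin theorem [14] over to momentum space, with weights of the kind introduced by Bourgain [15].

## Results

**Atoms bouncing between two mirrors.** Consider $N$ bosons in the box $0\le x\le\pi$ with hard walls. With $\hbar$ and the mass set to one,

$$H(t)=\sum_i\Big[\frac{p_i^2}{2}+V(x_i,\omega t)\Big]+g_0\sum_{i<i'}\delta(x_i-x_{i'}).\tag{1}$$

The drive $V(x,\varphi)$ is real, continuous and $2\pi$-periodic in $\varphi$. Its spatial mean only contributes a global phase, so we set it to zero. The revival time of the empty box is $4\pi$, and rational $\omega$ means that the driving period is commensurate with it.

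The quasi-energy spectrum is the spectrum of $H_F=H(t)-i\partial_t$ on periodic functions of time. It consists of the $z$ for which $e^{-2\pi iz/\omega}$ belongs to the spectrum of the one-period propagator [16].

**Theorem 1.** *Let $N$, $g_0\in\mathbb R$ and $V$ be arbitrary.*

*(a) If $\omega$ is rational, the quasi-energy spectrum is countable and the Floquet states form a basis. For every initial state, the probability that the kinetic energy exceeds $A$ tends to zero as $A\to\infty$, uniformly in time.*

*(b) If $\omega$ is irrational, the quasi-energy spectrum is the whole real line.*

An atom with speed $\omega$ completes a round trip in one driving period. Extend $V$ as an even $2\pi$-periodic function of position. The secular Hamiltonian describes bosons on a ring of length $2\pi$:

$$H_{\rm eff}=\sum_i\Big[\frac{P_i^2}{2}+W(\Theta_i)\Big]+g_0\sum_{i<i'}\delta(\Theta_i-\Theta_{i'}),\qquad W(\Theta)=\frac1{2\pi}\int_0^{2\pi}V(\Theta+\tau,\tau)\,d\tau .\tag{2}$$

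For integer $\omega$, states on the ring are carried to the laboratory by

$$Y_t:\ \frac{e^{iP\Theta}}{\sqrt{2\pi}}\ \mapsto\ e^{-i(\omega^2/2+\omega P)t}\sqrt{\frac2\pi}\,\sin[(\omega+P)x]\tag{3}$$

for $P>-\omega$, the other modes being sent to zero. We use the same symbol for the $N$-fold tensor power.

**Theorem 2.** *Let $V=\lambda\cos(sx)\cos(s\varphi)+V_1(x,\varphi)$, with a positive integer $s$ and a fixed $V_1$. Choose $\lambda$ outside a certain countable set. Then the following holds for $g_0=0$ and for all but countably many other $g_0$.*

*Let $\mathcal E$ be any eigenvalue of $H_{\rm eff}$, with multiplicity $d$ and projector $P_{\mathcal E}$, and put*

$$\varepsilon_\omega=\frac{N\omega^2}{2}+\frac{g_0N(N-1)}{2\pi}+\mathcal E .$$

*There is $\Delta>0$ such that, for all sufficiently large integers $\omega$, the spectrum of $H_F$ within $\Delta$ of $\varepsilon_\omega$ consists of exactly $d$ eigenvalues, counted with multiplicity. As $\omega\to\infty$, their distance from $\varepsilon_\omega$ tends to zero, and their orthonormal Floquet states $u_a$ satisfy*

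$$\sup_{t\in\mathbb R}\Big\|\sum_{a=1}^d|u_a(t)\rangle\langle u_a(t)|-Y_tP_{\mathcal E}Y_t^\dagger\Big\|\to0.\tag{4}$$

Neither theorem requires weak interactions, a deep lattice or a truncated Hilbert space. We first prove them and then turn to AL and the MI.

**Decoupling in momentum space.** Extend the wave function to the torus as an odd function of each coordinate $\theta_i$. The contact term becomes $\delta(\theta_i-\theta_{i'})+\delta(\theta_i+\theta_{i'})$.

Let $X^-$ exchange $\theta_i$ and $\theta_{i'}$, and let $X^+$ send $(\theta_i,\theta_{i'})$ to $(-\theta_{i'},-\theta_i)$. Both act as the identity on physical states. Hence, at the cost of the constant $g_0N(N-1)/\pi$, we may replace the delta functions by

$$r^\mp_{ii'}=\delta(\theta_i\mp\theta_{i'})-\frac{1+X^\mp}{2\pi}.$$

In the basis of plane waves with integer momenta $n_i$, the operator $r^\mp$ conserves $n_i\pm n_{i'}$. Its matrix elements in the variable $\mu=n_i\mp n_{i'}$ are

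$$r(\mu,\mu')=\frac{1-\delta_{\mu,\mu'}-\delta_{\mu,-\mu'}}{2\pi}.\tag{5}$$

The subtraction has removed the processes that merely exchange momenta. We now drop the symmetry requirements and restore them when needed.

A *block* is an operator $K=\kappa+B$ on $\ell^2(\mathbb Z^N\times\mathbb Z)$, written in the basis $e^{in\cdot\theta+im\varphi}$, with

$$\kappa=\frac12\sum_i(n_i-\beta)^2+m\omega,\qquad B=\sum_iV(\theta_i,\varphi)+g_0\sum_{i<i'}(r^-_{ii'}+\sigma r^+_{ii'}).$$

Here $V$ is continuous with zero mean in $\theta$, and $\sigma\in\{0,1\}$. We allow $\sigma=1$ only if the twist $\beta$ vanishes and $V$ is even; this is the case for our gas.

A block is *static* if $V$ does not depend on $\varphi$. Then $K=H+m\omega$, where $H$ is a form sum with compact resolvent. A block is *free* if $V=0$ and $\sigma=0$.

A *decoupled system* consists of blocks that share the index $m$ and do not interact. Its propagator is a tensor product, so its spectrum is the sum of the spectra of the blocks. Lemmas 1 and 2 are unaffected by adding a constant to $\kappa$.

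Let $\Pi$ project onto $|\kappa|\le M$, where $M\ge1$. Let $\tilde V$ be the Fejér mean of $V$ containing the harmonics $e^{ik\theta+il\varphi}$ with $1\le|k|\le R$ and $|l|\le R$. Define $\tilde K=\kappa+\Pi\tilde B\Pi$, where $\tilde B$ contains $\tilde V$ in place of $V$.

**Lemma 1.** *There are $y\ge1$ and $C$, depending only on $N$, $g_0$ and a bound on $\|V\|_\infty$, such that every block or decoupled system satisfies*

$$\|(K-iy)^{-1}-(\tilde K-iy)^{-1}\|\le C\big(\|V-\tilde V\|_\infty+M^{-1/4}\big).$$

*For a decoupled system, take the largest $\|V-\tilde V\|_\infty$ among its blocks.*

*Proof.* For $A\ge1$ and any real $c$, at most $C\sqrt A$ integers obey $|\mu^2/4-c|\le A$. Summing over dyadic shells gives

$$\sup_c\sum_{\mu\in\mathbb Z}\frac1{A+|\mu^2/4-c|}\le CA^{-1/2}.$$

Put $\varrho=|\kappa-iy|^{-1/2}$. When the quantities conserved by $r^\mp$ are fixed, $\kappa=\mu^2/4+{\rm const}$. By (5), the Hilbert–Schmidt norm in each such sector gives

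$$\|\varrho r\varrho\|\le Cy^{-1/2},\qquad\|(1-\Pi)\varrho r\varrho\|\le CM^{-1/4}.$$

For a potential, the corresponding bounds are $\|V\|_\infty/y$ and $\|V\|_\infty M^{-1/2}$.

Choose $y$ so that $\|\varrho B\varrho\|$ and $\|\varrho\tilde B\varrho\|$ are at most $1/2$. With the unitary operator $S=(\kappa-iy)/|\kappa-iy|$,

$$(K-iy)^{-1}=\varrho\,(S+\varrho B\varrho)^{-1}\varrho .$$

For the interactions this is the resolvent formula of a form sum at each fixed $m$. The bounded potential is then added by the resolvent identity. The same formula holds for $\tilde K$, so the two resolvents differ by at most $4\|\varrho(B-\Pi\tilde B\Pi)\varrho\|$. ∎

The truncated operator has finite range. Indeed, its couplings change $\kappa$ by at most $2M$. Put $\ell=8M+R$.

- The harmonic $(k,l)$ changes $\kappa$ by $k(n_i-\beta-b\omega+k/2)$, where $b=-l/k$. It therefore acts only if $n_i$ is within $\ell$ of the *resonant momentum* $\beta+b\omega$.
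- By (5), $r^\mp$ acts only if $\mu=\mu'=0$ or $0<|\mu^2-\mu'^2|\le8M$. In both cases $|\mu|,|\mu'|\le\ell$.

Take the partition $\sum_a\xi_a^2=1$, where $a\in\mathbb Z^N$,

$$\xi_a(n)=\prod_i\xi(n_i/D-a_i),$$

and $\xi(x)=\cos(\pi x/2)$ for $|x|\le1$ and zero elsewhere. The function $\xi_a$ is supported in a cube centred at $Da$. If $\sigma=1$, we use reflection symmetry to take all $a_i\ge0$.

Mark on the real line the points $Da_i$ and the resonant momenta for all $1\le|k|\le R$, $|l|\le R$. For a free block, mark only the $Da_i$. Join points at distance at most $L=2D+\ell$. This divides the particles into groups.

On vectors supported in the cube, the couplings of $\tilde K$ obey three restrictions. The term $r^-$ acts only within a group. A harmonic acts only on the group containing its resonant momentum. The term $r^+$ acts only within the group containing $0$.

For $b$ rational with denominator $c$, define

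$$W_b(\Theta)=\frac1{2\pi c}\int_0^{2\pi c}V(\Theta+b\tau,\tau)\,d\tau .$$

Then $W_b(\theta-b\varphi)$ contains exactly the harmonics with $l=-bk$, and $W_1=W$. Averaging does not increase the supremum norm. We assign a decoupled system $K_a$ to each cube by either of two rules.

- **Rule A.** All particles whose group contains a resonant momentum form one block, which keeps $V$ and $\sigma$. Every other group becomes a free block.
- **Rule B.** This applies to our gas when $\omega>(N+1)LR^2$, so that no group contains two resonant momenta. A group containing $b\omega$ keeps $W_b(\theta-b\varphi)$ and $r^-$, and also $r^+$ if $b=0$. Every other group becomes a free block.

Under either rule, $\tilde K$ and $\tilde K_a$ agree on vectors supported in cube $a$.

**Lemma 2.** *Let $z$ range over a bounded real interval, and put $d_a=\min\{1,{\rm dist}(z,{\rm spec}\,K_a)\}$. For every $\epsilon>0$ one can choose $M,R,D$ independently of $\omega$ so that*

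$$\|(1-\Pi)\Psi\|+\Big(\sum_ad_a^2\|\xi_a\Psi\|^2\Big)^{1/2}\le C\big(\|(K-z)\Psi\|+\epsilon\|\Psi\|\big)\tag{6}$$

*for all $\Psi$ in the domain of $K$. The constant $C$ is independent of $\epsilon$ and $\omega$.*

*Proof.* Choose $M\ge|z|+1$ and $R$ so that the error in Lemma 1 is at most $\epsilon$, for $K$ and for every $K_a$. Put $\zeta=z-iy$ and $F(x)=(x-iy)^{-1}-\zeta^{-1}$. For real $x$,

$$C^{-1}\min\{1,|x-z|\}\le|F(x)|\le|x-z|.$$

Let $\alpha$ denote the bracket on the right of (6). Then $\|F(\tilde K)\Psi\|\le\alpha$. The vector $\tilde\Psi=\zeta(\tilde K-iy)^{-1}\Psi$ satisfies

$$\tilde\Psi-\Psi=\zeta F(\tilde K)\Psi,\qquad(\tilde K-z)\tilde\Psi=-\zeta^2F(\tilde K)\Psi .$$

Both vectors have norm at most $C\alpha$. On the range of $1-\Pi$ we have $\tilde K=\kappa$ and $|\kappa-z|\ge1$. This bounds the first term of (6).

The operator $\Pi\tilde B\Pi$ is a finite sum of lattice shifts, whose number, lengths and coefficients are bounded independently of $\omega$. Since $\sum_a|\xi_a(n)-\xi_a(n')|^2\le C|n-n'|^2/D^2$, for large $D$ we have

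$$\sum_a\|[\tilde K,\xi_a]\tilde\Psi\|^2\le\epsilon^2\|\tilde\Psi\|^2 .$$

Hence $\sum_a\|(\tilde K_a-z)\xi_a\tilde\Psi\|^2\le C\alpha^2$. Finally,

$$C^{-1}d_a\|\xi_a\tilde\Psi\|\le\|F(K_a)\xi_a\tilde\Psi\|\le\|(\tilde K_a-z)\xi_a\tilde\Psi\|+\epsilon\|\xi_a\tilde\Psi\| .$$

Square, sum over $a$, and replace $\tilde\Psi$ by $\Psi$. ∎

**Countable quasi-energy spectrum.** Suppose that $q\omega$ and $q\beta$ are integers for some positive integer $q$. All values of $\kappa$ then lie in the lattice $\Lambda=\mathbb Z/(2q^2)$. The spectrum of a block is closed and $\omega$-periodic, so its image in the circle $\mathbb R/\Lambda$ is compact.

**Lemma 3.** *The spectrum of such a block is countable. If the block is static, every point of its spectrum is, modulo $\Lambda$, a sum of*

- *an eigenvalue of the same static Hamiltonian with $N'\le N$ particles (zero if $N'=0$), and*
- *eigenvalues of untwisted free Hamiltonians containing the other $N-N'$ particles.*

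*Proof.* Let $z$ lie in the essential spectrum. Take unit vectors $\Psi_\nu$ that converge weakly to zero and satisfy $(K-z)\Psi_\nu\to0$. Apply (6) with rule A.

Any finite collection of cubes contains only finitely many sites with $|\kappa|\le M$. Its weight in $\Psi_\nu$ is therefore asymptotically $O(\epsilon^2)$. Thus some cube outside any given finite collection meets the support of $\Psi_\nu$ and has $d_a\le C\epsilon$.

Consider first a free block, for which $Q=\sum_in_i$ is conserved. The twist changes its eigenvalues only by elements of $\Lambda$. Raising every $n_i$ by one maps sector $Q$ to sector $Q+N$ and again changes energies by an element of $\Lambda$. Modulo $\Lambda$ there are thus only $N$ sectors to consider.

In a fixed sector, a spectral point is either an eigenvalue or lies in the essential spectrum. In the second case apply the preceding argument within the sector. Every sufficiently distant cube meeting the sector has at least two groups. There are finitely many partitions of the particles, so letting $\epsilon\to0$ puts $z$ in a sum of spectra of smaller free blocks. Induction on $N$ proves the lemma for free blocks.

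For a general block, the resonant momenta form a finite set at fixed $\omega$ and $R$. Every sufficiently distant cube therefore has at least one free group. Letting $\epsilon\to0$ puts $z$ in the sum of the spectrum of the same block with fewer particles and spectra of free blocks. This set is countable by induction, and the discrete spectrum is countable as well. For a static block, a discrete eigenvalue is an eigenvalue of $H$ plus $m\omega$, so the same induction gives the stated form. ∎

*Proof of Theorem 1.* For rational $\omega$, Lemma 3 gives countability, also on the physical subspace. A spectral measure carried by a countable set is pure point.

Every initial state can thus be approximated by a finite sum of Floquet states, with an error that is constant in time. Its orbit is therefore precompact, as in Ref. [12]. The projectors onto kinetic energies above $A$ tend to zero uniformly on compact sets. This proves (a).

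For irrational $\omega$, fix $z$, $R$ and $M>|z|+1$. Choose positive momenta farther than $\ell$ from one another and from all resonant momenta. The corresponding sites, properly symmetrized, are eigenvectors of $\tilde K$ with eigenvalue $\kappa$.

Let $n_1$ run through the large integers with the other momenta fixed. By Weyl's equidistribution theorem, $n_1^2/2$ is dense modulo $\omega$. Hence $z\in{\rm spec}\,\tilde K$. Lemma 1 gives $z\in{\rm spec}\,K$ as $M,R\to\infty$. ∎

**Isolation of the resonant levels.** We now prove Theorem 2. Let $\omega$ be an integer and subtract $N\omega^2/2$ from $\kappa$. Writing $n_i=\omega+P_i$,

$$\kappa=\frac12\sum_iP_i^2+\omega\Big(m+\sum_iP_i\Big).\tag{7}$$

Call a cube *resonant* if, under rule B, all $N$ particles belong to the group of $b=1$. The corresponding block, restricted to $m+\sum_iP_i=0$, is

$$h=\sum_i\Big[\frac{P_i^2}2+W(\Theta_i)\Big]+g_0\sum_{i<i'}r^-_{ii'} .$$

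On bosons, $h=H_{\rm eff}-g_0N(N-1)/2\pi$. Let $E$ be the eigenvalue of $h$ corresponding to $\mathcal E$. After the constants removed from $H_F$ are restored, $E$ becomes $\varepsilon_\omega$.

*Step 1: the competing levels.* Consider static Hamiltonians that are either free or have a potential $W_b$ with rational $b\ge0$ and rational twist. Take $\sigma=1$ only for $b=0$, and zero twist for $b=0,1$.

Let $\mathcal S$ consist of all sums of a rational number and eigenvalues of such Hamiltonians, with $N$ particles in total and **at most $N-1$ of them assigned to $b=1$**. We show that $E\notin\mathcal S$ outside the stated exceptional sets.

The term proportional to $\lambda$ contributes $(\lambda/2)\cos s\Theta$ to $W_1$ and nothing to any other $W_b$ with $b\ge0$. The eigenvalues of $P^2/2+W_1$ lie on countably many real-analytic branches $e_a(\lambda)$ [17].

Periodic eigenvalues in one dimension are ordered as $e^{(0)}<e^{(1)}\le e^{(2)}<e^{(3)}\le e^{(4)}<\dots$ [18], so a branch can only cross its partner in a pair. The min–max principle therefore gives $e_a(\lambda)/\lambda\to-1/2$ as $\lambda\to+\infty$ on every branch.

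At $g_0=0$, the condition $E\in\mathcal S$ implies one of countably many equations

$$\sum_{i=1}^Ne_{a_i}(\lambda)-\sum_{i=1}^{N'}e_{a'_i}(\lambda)={\rm const},\qquad N'<N,$$

with a constant independent of $\lambda$. The left side behaves as $-(N-N')\lambda/2$. Each equation thus has at most countably many solutions, and we exclude all of them.

For each remaining $\lambda$, all the static Hamiltonians are analytic families of forms in $g_0\in\mathbb R$ with compact resolvent. Their eigenvalues lie on real-analytic branches [17]. The condition $E\in\mathcal S$ is again a countable union of analytic equations, none of which holds at $g_0=0$. It therefore holds for at most countably many $g_0$. These exclusions serve all eigenvalues $E$ at once.

*Step 2: a gap that is uniform in $\omega$.* We claim that $E\notin\mathcal S$ keeps $E$ a positive distance from the spectra of all non-resonant decoupled systems, uniformly over integer $\omega$. Suppose instead that points of such spectra converge to $E$.

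Pass to a subsequence with a fixed partition into groups, along which each group is free, has a constant label $b$, or has pairwise distinct labels. In the last case $\|W_b\|_\infty\to0$, because $\|W_b\|_\infty\le\|V-\tilde V\|_\infty$ for all but finitely many $b$. Such a group can be replaced by a free one with vanishing error. For each constant label, we may also assume that $b\omega$ is constant modulo one.

A group of $N'$ particles with constant label $b>0$, of denominator $c$, conserves $m+b\sum_in_i$. Moreover,

$$\frac12\sum_in_i^2+m\omega=\frac12\sum_i(n_i-b\omega)^2+\omega\Big(m+b\sum_in_i\Big)-\frac{N'b^2\omega^2}{2}.$$

The last two terms lie in $\mathbb Z/(2c^2)$. In each sector the block is therefore a restriction of the static Hamiltonian with potential $W_b$ and twist $b\omega$ modulo one, shifted by an element of this lattice. A group with $b=0$ is already static.

Modulo a common lattice $\Lambda$, the converging points thus approach one fixed compact set, a sum of spectra of static blocks. This set contains $E$, and Lemma 3 gives $E\in\mathcal S$. This contradiction proves the claim.

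We can now fix $0<\Delta<1$ such that $d_a\ge\Delta$ for all non-resonant cubes whenever $|z-E|\le\Delta$. We also require $E$ to be the only eigenvalue of $h$ in this window.

*Step 3: convergence of the spectral projector.* Work in the physical subspace. Define $\iota_\omega\chi$ as the periodic function $e^{iN\omega^2t/2}Y_t\chi$. Up to a constant phase, $\iota_\omega$ places the coefficient $\chi(P)$ on the site $n_i=\omega+P_i$, $m=-\sum_iP_i$, and antisymmetrizes under reflections. It is a partial isometry, and $\iota_\omega^\dagger\iota_\omega\to1$ strongly.

If $\chi$ has finite support in $P$, the finite range of $\tilde K$ gives $\tilde K\iota_\omega\chi=\iota_\omega\tilde h\chi$ for large $\omega$. Here $\tilde h$ is the truncation of $h$. Such vectors form a core for $\tilde h$. Lemma 1 is uniform in $\omega$, so for every bosonic $\chi$,

$$(K-iy)^{-1}\iota_\omega\chi-\iota_\omega(h-iy)^{-1}\chi\to0.\tag{8}$$

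Now let $\Psi_\omega$ be unit vectors with $(K-z)\Psi_\omega\to0$ along a sequence $\omega\to\infty$, where $|z-E|\le\Delta$. By (6) and Step 2, up to an asymptotic error $C\epsilon/\Delta$ they are supported on sites of resonant cubes with $|\kappa|\le M$.

On these sites, after reflection, $|P_i|\le NL+D$. For large $\omega$, Eq. (7) then forces $m+\sum_iP_i=0$. Thus, for every $\epsilon$, the vectors $\Psi_\omega$ are eventually within $O(\epsilon)$ of the image under $\iota_\omega$ of a fixed finite-dimensional space.

Along a subsequence, therefore, $\Psi_\omega-\iota_\omega\chi\to0$ for some unit vector $\chi$. Equation (8) gives $(h-z)\chi=0$. Hence $z=E$ and $\chi$ lies in the range of $P_{\mathcal E}$.

It follows that the spectrum of $K$ in the window shrinks to $E$, and that every unit vector in the corresponding spectral subspace approaches $\iota_\omega\,{\rm Ran}\,P_{\mathcal E}$. Conversely, (8) shows that every vector of the latter space asymptotically belongs to this spectral subspace. The spectral projector therefore differs from $\iota_\omega P_{\mathcal E}\iota_\omega^\dagger$ by $o(1)$ in norm. In particular, its rank is $d$ for large $\omega$.

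*Step 4: uniformity in time.* So far the norm includes an average over one period. Let $u$ be an exact Floquet state close to $\iota_\omega\chi$ in this norm, and approximate $\chi$ by a fixed symmetric trigonometric polynomial $\chi'$. Then $u$ and $\iota_\omega\chi'$ are close at some instant $t_0$.

Let $\phi(t)$ be the undriven, non-interacting evolution of $Y_{t_0}\chi'$. During one period, $\phi(t)=Y_t\chi'+O(1/\omega)$, and $\phi$ is bounded pointwise uniformly in $\omega$.

Let $\Phi(t)$ be the undriven, interacting evolution of the same vector. Energy conservation gives $\|\Phi\|_{H^1}=O(\omega)$. By the trace inequality, the restriction of $\Phi$ to $x_i=x_{i'}$ has $L^2$ norm $O(\omega^{1/2})$. Hence

$$\Big|\frac d{dt}\langle\phi|\Phi\rangle\Big|=O(\omega^{1/2}),\qquad\|\phi(t)-\Phi(t)\|^2=O(\omega^{-1/2})$$

during one period. The bounded drive changes the propagator by only $O(1/\omega)$ in that time.

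The quasi-energy of $u$ differs from $N\omega^2/2$ by a bounded amount. So $u(t)$ stays close to $\iota_\omega\chi'(t)$ throughout one period, and by periodicity forever. Since ${\rm Ran}\,P_{\mathcal E}$ is finite-dimensional, the estimates are uniform in $\chi$. This proves (4). ∎

**Anderson localization in the time domain.** Choose

$$V=\lambda\cos(sx)\cos(s\omega t)+\Big(x^2-\frac{\pi^2}3\Big)f(\omega t),\qquad s\ge3,\tag{9}$$

where $f(\varphi)=\sum_kf_ke^{ik\varphi}$ is a real trigonometric polynomial. Both spatial profiles are regular, so all disorder is in the time dependence. The secular potential is

$$W(\Theta)=\frac\lambda2\cos s\Theta+\sum_{k\ne0}\frac{2(-1)^k}{k^2}f_{-k}e^{ik\Theta}.$$

The second term can be any real trigonometric polynomial with zero mean. In particular, it can take prescribed values $E_j$ at the minima $\Theta_j$ of the first.

We use the standard tunneling asymptotics for $P^2/2+(\lambda/2)\cos s\Theta$ as $\lambda\to\infty$ at fixed $s$ [19]:

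- The lowest $s$ levels are separated from the others by a gap of order $\sqrt\lambda$.
- Their span has an orthonormal basis of translates $w_j$. Rescaled about $\Theta_j$ by $\lambda^{1/4}$, these converge in $L^2$ and $L^4$ to the oscillator ground state.
- In this basis the Hamiltonian is a constant, plus nearest-neighbour hopping $-J/2$, plus $o(J)$. The amplitude $J>0$ is exponentially small in $\sqrt\lambda$.

The wave-packets $\phi_j(t)=Y_tw_j$ are the sites of the time lattice. By (3) and the Riemann–Lebesgue lemma, a detector covering $0\le x\le x_0$ finds a particle in the state $Y_t\chi$ with probability

$$\int_{-x_0}^{x_0}|\chi(\Theta-\omega t)|^2d\Theta+o(1)$$

as $\omega\to\infty$, uniformly in $t$. The packets therefore reach the mirror one after another, at intervals $T=2\pi/(s\omega)$.

The lattice model of Ref. [2] takes here the form

$$\hat H=-\frac J2\sum_{j=1}^s(\hat a_{j+1}^\dagger\hat a_j+{\rm h.c.})+\sum_{j=1}^sE_j\hat n_j+\frac U2\sum_{j=1}^s\hat n_j(\hat n_j-1).\tag{10}$$

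**Corollary.** *Fix $s$, $N$, the ratios $E_j/J$ and $U/J$, and $\eta>0$. There are $\lambda$, $f$ and $g_0$ such that, for all sufficiently large integers $\omega$, every level of (10) is continued by isolated exact levels of (1) with the drive (9). Multiplicities are preserved in total, and level differences are reproduced within $\eta J$. For each non-degenerate eigenvector $v$, the exact Floquet state satisfies*

$$\sup_{t\in\mathbb R}\|u(t)-e^{iN\omega^2t/2}Y_tv\|\le\eta .$$

*Proof.* Take the disorder in $W$ to be $J$ times a fixed polynomial with values $E_j/J$ at $\Theta_j$. Take $g_0=U/\int|w_j|^4$. By the asymptotics above, the compression of $H_{\rm eff}$ to the lowest band is (10), plus a constant, plus $o(J)$.

Relative to the clean non-interacting Hamiltonian, shifted so that its minimum is one, the disorder and interactions have form bound $O(J\lambda)$. Eliminating the higher bands by a Schur complement therefore changes this matrix by $O(J^2\lambda^2)=o(J)$. For large $\lambda$, the low eigenvalues and the non-degenerate eigenvectors have the required accuracy.

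Keeping $f$ fixed, move $\lambda$ and then $g_0$ arbitrarily little to avoid the countable exceptional sets. Theorem 2 completes the proof. ∎

For $N=1$, Eq. (10) is the Anderson model. If the $E_j$ are independent and have a density, as in the Lloyd model used in Ref. [2], its eigenvectors $v_a$ are almost surely non-degenerate. Each of them then gives an exact Floquet state with the same temporal profile, to any prescribed accuracy.

Prepare the particle in the packet $\phi_i(0)$ and expand it in these $s$ Floquet states. The remainder has norm $O(s\eta)$, which unitary evolution preserves. After redefining $\eta$, the exact solution $\psi(t)$ obeys

$$\sup_{t\in\mathbb R}|\langle\phi_j(t)|\psi(t)\rangle|\le Q_{ij}+\eta,\qquad Q_{ij}=\sum_a|v_a(i)||v_a(j)|.\tag{11}$$

Its component outside the span of the packets also remains below $\eta$ forever.

If the $E_j/J$ are uniformly distributed on a sufficiently wide interval, the disorder average of $Q_{ij}$ is at most $Ce^{-|i-j|/l}$. Here distance is measured around the ring, and $C$ and $l$ do not depend on $s$ [20]. Choosing $\eta=e^{-s/l}$ makes the average of the bound (11) exponentially decaying over the whole time lattice. The arrival time is thus localized on the scale $lT$ after any number of round trips.

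**Mott insulator phase in the time domain.** Now set $f=0$ and $N=\bar ns$, with an integer filling $\bar n$. Collisions between counter-propagating packets, which give long-range couplings in Ref. [2], only contribute a constant to $\varepsilon_\omega$ in the box.

We use Theorem 1 of Yarotsky [21]. It concerns translation-invariant Hamiltonians $\sum_j(h_j+\Phi_j)$ of fixed range, with periodic boundary conditions. Each $h_j$ is diagonal in a product basis and has a unique product ground state with energy zero and gap at least one. The perturbations obey $|\Phi_j|\le c_1h_j+c_2$ as forms.

For sufficiently small $c_1,c_2$, the theorem gives a unique ground state with a gap $\gamma>0$ independent of the size. The ground states converge in the infinite-volume limit. In that limit, connected correlations of bounded local operators decay exponentially.

At fixed $N$, the operator $4\hat H/U$ has this form up to a constant, with

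$$h_j=(\hat n_j-\bar n)^2+(\hat n_{j+1}-\bar n)^2,\qquad\Phi_j=-\frac{2J}U(\hat a_{j+1}^\dagger\hat a_j+{\rm h.c.}).$$

Since $n-\bar n\le(n-\bar n)^2$ for integers, $|\Phi_j|\le(2J/U)(h_j+2\bar n)$. The theorem applies above a threshold for $U/J$ that does not depend on $s$. By continuity from $J=0$, the ground state contains $\bar ns$ particles.

The Corollary now gives an exact Floquet state of the interacting gas, with finite $g_0$ and isolated quasi-energy. It is separated from the other levels of the time lattice by at least $\gamma U/4-\eta J$.

The phase of packet $j$ is measured by the bounded operator $\hat b_j=\sum_n|n\rangle\langle n+1|_j$. Its mean vanishes by particle number conservation. Carrying these operators to the laboratory with $Y_t$, we obtain in the exact state

$$\sup_{t\in\mathbb R}|\langle\hat b_i^\dagger(t)\,\hat b_j(t)\rangle|\le Ce^{-|i-j|/l'}+2\eta+o(1).$$

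The constants $C$ and $l'$ do not depend on $s$, and the last term vanishes as $s\to\infty$ at fixed $i,j$. Phase coherence between packets thus decays exponentially with their delay, and the state never heats.

## Discussion

We have shown that AL and the MI in the time domain occur in exact solutions of a driven continuum problem, with infinite lifetime. Commensurability makes the quasi-energy spectrum countable even with contact interactions, so that a generic resonant level is isolated from all highly excited states. Theorem 2 holds at any lattice depth and for every eigenstate of $H_{\rm eff}$, including excited states of a disordered interacting gas.

The results have definite limits. The particle number and lattice size are arbitrary but finite. The frequency threshold depends on them, on the level and on the realization of the drive, and we have not estimated it. Theorem 1(a) bounds the tail of the energy distribution, not its mean. Theorem 1(b) shows that isolation is impossible at irrational frequencies, but does not decide whether the gas heats there. Finally, the proof uses the quadratic spectrum of the box, so it does not cover the single mirror in a gravitational field considered in Ref. [2].
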